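\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Amenability and growth]{Topological amenability is a growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an \'etale equivalence relation on a compact totally disconnected space is amenable if and only if each of its compact open graphs of degree $d$ is covered by $O(\log d)$ compact open subrelations. It then has $\eps$-invariant means carried by $O(\eps^{-2}\log d)$ points, and neither factor in this bound can be improved. We give applications to Borel actions of amenable groups and to property A.
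\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Connes, Feldman and Weiss \cite{cfw}, a measured equivalence relation with countable classes is amenable exactly when finite subrelations exhaust it. Amenability also has a Borel and a topological version. J.~Renault showed in \cite{ren} that they coincide for $\sigma$-compact locally compact groupoids with Haar system (for the measurewise version, see \cite{adr,kra}). The role of finite subrelations in these two settings is much less understood. It is not known whether Borel amenability implies hyperfiniteness, even for actions of amenable groups \cite{jkl,gmrs}. Several growth conditions imply amenability \cite[Section 3.5]{ren}, \cite{ab}. For metric spaces, N.~Ozawa \cite{oza} proved that subexponential growth of the asymptotic dimension implies property A, and the converse is raised in \cite{dz}; see also \cite{ds}. The result closest to ours is due to G.~Elek and \'A.~Tim\'ar \cite{et}, who build on work of E.~Glasner and C.~Liu \cite{gl}. It provides, for a minimal amenable relation on the Cantor set with an invariant measure, finitely many clopen tilings such that every point is interior in most of them. The number of tilings is not estimated there.

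We show that amenability forces a universal bound on the number of finite subrelations needed to cover the edges of a graph. Let $R$ be an amenable \'etale equivalence relation on a compact totally disconnected space, and let $K\subset R$ be a compact open graph of degree $d$. For every $n$, we construct $n$ compact open subrelations such that each edge of $K$ belongs to all but $O(\sqrt{n\log d})$ of them. The constant is absolute. It follows that $R$ has $(K,\eps)$-invariant means carried by $O(\eps^{-2}\log d)$ points. For a free action of an amenable group, the usual means are carried by F\o lner sets, whose size obeys no universal bound. It also follows that amenability is equivalent to a growth condition, and that there is a gap. If $K$ generates $R$, the number of compact open subrelations needed to cover $K^r$ grows at most linearly when $R$ is amenable, and exponentially when it is not. This gives a converse to Ozawa's theorem when pairs of points take the place of balls. We do not settle the converse for balls, nor the hyperfiniteness problem, which asks that each edge be missed only finitely often.

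The subrelations are chosen one at a time. After each choice, the edges which were cut have their weight multiplied by $1+\theta$. The main point is that the norm of the weighted adjacency operator can be kept from increasing by more than a factor $1+O(\theta^2)$. The use of an operator norm as a potential is inspired by \cite{bss}. We also use operator norm localization \cite{ctwy,sak}, the classical ground state transform, and a trimming of F\o lner sets like the one used in expander decompositions \cite{sw}. The converse implication combines the Hahn--Banach theorem with Cheeger's inequality, in the spirit of \cite{kai,ele,ren}. The next section contains the main theorem. The last one contains the applications, and examples showing that the bound is sharp.

Throughout, $X$ is a compact Hausdorff totally disconnected space, not necessarily metrizable, and $R$ is a $\sigma$-compact \'etale equivalence relation on $X$. The diagonal $\Delta$ is compact and open in $R$. The compact open bisections form a basis of $R$, and we view them as partial homeomorphisms of $X$. A \emph{graph} is a compact open symmetric subset $K$ of $R$ containing $\Delta$. Every compact subset of $R$ is contained in a graph. We write
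\[
K(x)=\{y:(x,y)\in K\},\qquad d(K)=\max\bigl(2,\max_x|K(x)|\bigr).
\]
The set $K^r$ of pairs at $K$-distance at most $r$ is a graph, and $d(K^r)\le d(K)^r$. A \emph{compact open subrelation} is a graph which is an equivalence relation; its classes have bounded size. If $M\subset R$ is compact, the image of $M\setminus\Delta$ in $X\times X$ is compact and misses the diagonal. Hence $X$ has a finite clopen partition which separates $x$ from $y$ whenever $(x,y)\in M\setminus\Delta$. We call it an \emph{$M$-colouring}. If $H$ is a compact open subrelation, taking the point of least colour in each class for an $H$-colouring defines a \emph{selector} $c:X\to X$. It has compact open graph in $R$, and $c(x)=c(y)$ if and only if $(x,y)\in H$.

\section{Amenability versus compact subrelations}

We begin with the two quantities that we want to estimate.

\begin{definition}
A \emph{mean} is a function $\xi\in C_c(R)^+$ such that $\xi_x=\xi(x,\cdot)$ is a probability measure on the class of $x$ for every $x\in X$. Its \emph{size} is $\max_x|\supp\xi_x|$. It is \emph{$(K,\eps)$-invariant} if $\|\xi_x-\xi_y\|_1\le\eps$ for all $(x,y)\in K$. The relation $R$ is \emph{amenable} if it has a $(K,\eps)$-invariant mean for every graph $K$ and every $\eps>0$.
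\end{definition}

\begin{remark}
This is topological amenability. According to \cite[Corollary 2.15]{ren}, it is equivalent to Borel amenability. By uniform approximation and normalization, the means in the definition may be taken locally constant.
\end{remark}

\begin{definition}
The \emph{covering number} $\kappa(K)$ of a graph $K$ is the least number of compact open subrelations whose union contains $K$.
\end{definition}

For the next three lemmas and the proposition which follows them, fix a graph $K$ whose set of edges $E=K\setminus\Delta$ is not empty. Distances and connectedness refer to $K$.

A \emph{weight} is a locally constant symmetric function $A:E\to(0,\infty)$, extended by $0$ to $R$. It acts as a self-adjoint matrix on the real $\ell^2$ space of each class, and $\|A\|$ is the supremum of the norms of these matrices. We have $A(x,y)\le\|A\|$. Since the entries are non-negative, $\|A\|$ is the supremum of $\langle Af,f\rangle$ over the finitely supported unit vectors $f\ge0$.

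An \emph{$L$-cluster} is a non-empty connected set with at most $L$ points. A family $\mathcal F$ of $L$-clusters is \emph{clopen} if, for all compact open bisections $g_1,\dots,g_m$, the set of points $x$ in their common domain such that $\{g_1x,\dots,g_mx\}\in\mathcal F$ is clopen. Each $K^N$ is a finite disjoint union of compact open bisections, which has three consequences. A family is clopen if membership depends only on the values of finitely many locally constant functions within a bounded distance of the cluster. The union of a clopen family is clopen. A clopen family which partitions $X$ is the set of classes of a compact open subrelation.

\begin{lemma}\label{greedy}
Every clopen family $\mathcal F$ of $L$-clusters contains a clopen subfamily $\mathcal P$ of pairwise disjoint clusters such that every member of $\mathcal F$ meets a member of $\mathcal P$.
\end{lemma}

\begin{proof}
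Fix a $K^{2L}$-colouring, and call the set of colours of a cluster its type. If two clusters meet, the points of their union have distinct colours. Therefore distinct clusters of the same type are disjoint. Go through the finitely many types, and select at each step all members of $\mathcal F$ of the current type which miss the clusters already selected.
\end{proof}

\begin{lemma}\label{local}
Assume that $R$ is amenable and let $0<\eps\le1$. There exists $L$ such that every weight $A$ satisfies
\[
(1-\eps/2)\|A\|\le\sup_f\,\langle Af,f\rangle,
\]
where $f$ runs over the non-negative unit vectors supported on $L$-clusters.
\end{lemma}

\begin{proof}
Let $\xi$ be a $(K,\eps)$-invariant mean and let $L=\max_z|\{x:\xi_x(z)>0\}|$. Given a finitely supported $f\ge0$ on a class, put $f_z(x)=f(x)\xi_x(z)^{1/2}$. Then $\sum_z\|f_z\|^2=\|f\|^2$. For $(x,y)\in E$, we have
\[
\sum_z\xi_x(z)^{1/2}\xi_y(z)^{1/2}\ge\sum_z\min(\xi_x(z),\xi_y(z))\ge1-\eps/2 .
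\]
Hence $\sum_z\langle Af_z,f_z\rangle\ge(1-\eps/2)\langle Af,f\rangle$. It remains to split each $f_z$ along the connected components of its support, which are $L$-clusters.
\end{proof}

When $\|A\|<1$, each class carries positive functions $\phi$ such that $A\phi\le\phi$. Amenability allows us to choose them almost independently of the base point.

\begin{lemma}\label{gauge}
Assume that $R$ is amenable. Let $A$ be a weight with $\|A\|<1$, let $N\ge1$ and let $\tau>0$. There is a locally constant function $(o,x)\mapsto\phi_o(x)>0$ on $K^N$ with the following properties.
\begin{enumerate}
\item[(a)] If $(o,x)\in K^{N-1}$, then $\sum_yA(x,y)\phi_o(y)\le\phi_o(x)$.
\item[(b)] If $(o,o')\in K^N$, $(x,y)\in E$ and $x,y\in K^N(o)\cap K^N(o')$, then
\[
\Bigl|\log\frac{\phi_o(y)}{\phi_o(x)}-\log\frac{\phi_{o'}(y)}{\phi_{o'}(x)}\Bigr|\le\tau .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\min_EA$, so that $0<a<1$. Choose a locally constant mean $\zeta$ which is $(K^N,\tau/\log(1/a))$-invariant. The set $M=K^N\cdot\supp\zeta$ is compact and open in $R$. Let $u_z$ be the characteristic function of $M_z=\{x:(x,z)\in M\}$. These sets have bounded size and $\|A\|<1$, so there exists $T$ such that $\|A^{T+1}u_z\|_2\le1$ for all $z$. Put $g_z=\sum_{k=0}^TA^ku_z$. The function $(x,z)\mapsto g_z(x)$ is locally constant. On $M_z$, we have
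\[
g_z\ge1\qquad\text{and}\qquad Ag_z=g_z-u_z+A^{T+1}u_z\le g_z .
\]
In particular $|\log g_z(y)-\log g_z(x)|\le\log(1/a)$ for adjacent points $x,y$ of $M_z$. If $\zeta_o(z)>0$, then $K^N(o)\subset M_z$. We may thus define
\[
\phi_o(x)=\prod_zg_z(x)^{\zeta_o(z)},\qquad x\in K^N(o).
\]
H\"older's inequality gives (a). The left side of (b) is at most $\|\zeta_o-\zeta_{o'}\|_1\log(1/a)\le\tau$.
\end{proof}

The following estimate is the core of the paper. It says that a vector which almost attains the norm of $A$ gives little weight to the edges cut by $H$.

\begin{proposition}\label{trace}
Assume that $R$ is amenable. Let $A$ be a weight with $\|A\|<1$, let $L\ge1$ and let $0<\delta\le1$. There is a compact open subrelation $H$ such that
\begin{equation}\label{eq:trace}
\sum_{(x,y)\in E\setminus H}A(x,y)f(x)f(y)\le36\,\delta+\frac{800}{\delta}\bigl(1-\langle Af,f\rangle\bigr)
\end{equation}
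for every non-negative unit vector $f$ supported on an $L$-cluster.
\end{proposition}

\begin{proof}
Apply Lemma \ref{gauge} with $N=2L$ and with $\tau$ such that $e^{4L\tau}-1\le\delta/10$. Put
\[
\pi_o(x)=\phi_o(x)^2,\qquad w_o(x,y)=A(x,y)\phi_o(x)\phi_o(y).
\]
For sets, write $\pi_o(T)=\sum_{x\in T}\pi_o(x)$ and $w_o(T,T')=\sum_{x\in T,\,y\in T'}w_o(x,y)$. Property (a) reads
\begin{equation}\label{eq:sub}
w_o(\{x\},X)\le\pi_o(x)\qquad\text{for }x\in K^{2L-1}(o).
\end{equation}

\emph{Construction of $H$.} Let $Y\subset X$ be clopen and let $Q\subset Y$ be an $L$-cluster. For a point $o$ at distance less than $L$ from $Q$, define
\[
\beta_o(Q,Y)=\max_{\emptyset\ne T\subset Q}\frac{w_o(T,Y\setminus Q)-w_o(T,Q\setminus T)}{\pi_o(T)} .
\]
This number is at most $1$, and it is unchanged when $\phi_o$ is multiplied by a constant. Let $q\in Q$ and rescale so that $\phi_o(q)=\phi_q(q)$. By (b), the ratio $\phi_o/\phi_q$ lies between $e^{-L\tau}$ and $e^{L\tau}$ on $Q$ and its neighbours. The quotients $w_q(T,Y\setminus Q)/\pi_q(T)$ and $w_q(T,Q\setminus T)/\pi_q(T)$ have sum at most $1$. Replacing $q$ by $o$ multiplies each of them by a factor between $e^{-4L\tau}$ and $e^{4L\tau}$. Hence
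\begin{equation}\label{eq:beta}
|\beta_o(Q,Y)-\beta_q(Q,Y)|\le\delta/10 .
\end{equation}

Let $\delta_k=(3/2)^k\delta$ and $Y_0=X$. Given the clopen set $Y_k$, let $\mathcal F_k$ be the clopen family of the $L$-clusters $Q\subset Y_k$ such that $\beta_q(Q,Y_k)\le\delta_k$ for some $q\in Q$. Let $\mathcal P_k\subset\mathcal F_k$ be given by Lemma \ref{greedy}, and put $Y_{k+1}=Y_k\setminus\bigcup\mathcal P_k$. As soon as $\delta_k\ge1$, every singleton of $Y_k$ belongs to $\mathcal F_k$, so that $Y_{k+1}$ is empty. The selected clusters are therefore the classes of a compact open subrelation $H$.

\emph{Estimates for sets.} Fix an $L$-cluster $S_0$ and a point $o\in S_0$, and write $w=w_o$, $\pi=\pi_o$. For $S\subset S_0$, put
\begin{gather*}
m_k=\pi(S\cap Y_k),\qquad b_k=w(S\cap Y_k,X\setminus S),\\
c_k=\sum_{Q\in\mathcal P_k}w(S\cap Q,Y_k\setminus Q).
\end{gather*}
If $Q\in\mathcal P_k$ meets $S$, then $\beta_o(Q,Y_k)\le1.1\,\delta_k$ by \eqref{eq:beta}. Taking $T=S\cap Q$ and summing over $Q$, we obtain
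\begin{equation}\label{eq:c}
c_k\le(b_k-b_{k+1})+1.1\,\delta_k(m_k-m_{k+1}).
\end{equation}

We claim that the function
\[
F(Q)=w(Q,Y_k\setminus Q)-0.9\,\delta_k\,\pi(Q)
\]
is non-negative on the subsets of $S\cap Y_{k+1}$. Otherwise, take a subset at which $F$ is minimal, and let $Q$ be one of its connected components. Since $F$ is additive over components, we have for all $T\subset Q$
\[
0\le F(Q\setminus T)-F(Q)=w(T,Q\setminus T)-w(T,Y_k\setminus Q)+0.9\,\delta_k\,\pi(T).
\]
Thus $\beta_o(Q,Y_k)\le0.9\,\delta_k$, and $Q\in\mathcal F_k$ by \eqref{eq:beta}. But $Q\subset Y_{k+1}$ meets no member of $\mathcal P_k$. This contradiction proves the claim.

An edge from $S\cap Y_{k+1}$ to the rest of $Y_k$ either leaves $S$, or ends in $S\cap Q$ for some $Q\in\mathcal P_k$. The inequality $F(S\cap Y_{k+1})\ge0$ therefore gives $0.9\,\delta_km_{k+1}\le b_{k+1}+c_k$. Combining this with \eqref{eq:c}, and also summing \eqref{eq:c} over $k$, we get
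\begin{equation}\label{eq:sets}
2\delta_km_{k+1}\le b_k+1.1\,\delta_km_k,\qquad
\sum_kc_k\le b_0+1.1\sum_k\delta_km_k .
\end{equation}

\emph{Estimates for functions.} Let $f\ge0$ be a unit vector supported on $S_0$. Put $h=f/\phi_o$ on $S_0$ and $h=0$ elsewhere. By \eqref{eq:sub}, the energy of $h$, summed over unordered edges, satisfies
\begin{equation}\label{eq:energy}
\mathcal E:=\sum_{\{x,y\}}w(x,y)\bigl(h(x)-h(y)\bigr)^2\le1-\langle Af,f\rangle .
\end{equation}
Apply \eqref{eq:sets} to $S=\{h^2>t\}$ and integrate over $t>0$. The same inequalities then hold for
\begin{gather*}
M_k=\sum_{x\in Y_k}f(x)^2,\qquad
B_k=\sum_{x\in Y_k}\sum_yw(x,y)\bigl(h(x)^2-h(y)^2\bigr)_+,\\
C_k=\sum_{Q\in\mathcal P_k}\ \sum_{x\in Q,\ y\in Y_k\setminus Q}w(x,y)h(x)^2
\end{gather*}
in place of $m_k$, $b_k$, $c_k$. We have $(h(x)^2-h(y)^2)_+\le2h(x)(h(x)-h(y))_+$. The Cauchy--Schwarz inequality and \eqref{eq:sub} thus give
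\[
B_k\le2\sqrt{M_k\mathcal E}\le0.1\,\delta_kM_k+10\,\mathcal E/\delta_k .
\]
Put $a_k=\delta_kM_k$. The first inequality of \eqref{eq:sets} yields
\[
a_{k+1}\le0.75\,(B_k+1.1\,a_k)\le0.9\,a_k+7.5\,\mathcal E/\delta_k .
\]
Since $a_0=\delta$ and $\sum_k1/\delta_k\le3/\delta$, it follows that $\sum_ka_k\le10\,\delta+225\,\mathcal E/\delta$. The second inequality of \eqref{eq:sets} now yields
\[
\sum_kC_k\le12\,\delta+258\,\mathcal E/\delta .
\]
Every edge outside $H$ can be oriented as $(x,y)$ with $x\in Q\in\mathcal P_k$ and $y\in Y_k\setminus Q$ for some $k$ and $Q$. Moreover $2h(x)h(y)\le3h(x)^2+(h(x)-h(y))^2$. Therefore the left side of \eqref{eq:trace} is at most
\[
3\sum_kC_k+\mathcal E\le36\,\delta+800\,\mathcal E/\delta ,
\]
and we conclude by \eqref{eq:energy}.
\end{proof}

We turn to the non-amenable case.

\begin{proposition}\label{exp}
Let $K$ be a graph, let $d=d(K)$ and let $0<\eps<1$. If $R$ has no $(K,2\eps)$-invariant mean, then for all $r\ge1$
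\[
\kappa(K^r)\ge\Bigl(1-\frac{\eps^2}{64d^2}\Bigr)^{-r}.
\]
\end{proposition}

\begin{proof}
For $\xi\in C_c(R)^+$, consider the continuous functions
\[
s_\xi(x)=\|\xi_x\|_1,\qquad v_\xi(x)=\sum_{y\in K(x)}\|\xi_x-\xi_y\|_1 .
\]
If we had $v_\xi<\eps s_\xi$ everywhere, then $\xi_x/s_\xi(x)$ would define a $(K,2\eps)$-invariant mean. Thus the convex cone of the continuous functions on $X$ which are majorized by some $\eps s_\xi-v_\xi$ contains no strictly positive function. By the Hahn--Banach theorem, there is a probability measure $\mu$ on $X$ such that $\eps\int s_\xi\,d\mu\le\int v_\xi\,d\mu$ for all $\xi$.

Define the measure $\nu_0$ on $K$ by $\int g\,d\nu_0=\int\sum_{y\in K(x)}g(x,y)\,d\mu(x)$. Let $\nu$ be the sum of $\nu_0$ and its image under the flip, and let $m$ be the common marginal of $\nu$. Since $s_\xi(y)\le s_\xi(x)+\|\xi_x-\xi_y\|_1$, we have
\[
\int s_\xi\,dm\le2d\int s_\xi\,d\mu+\int v_\xi\,d\mu\le\frac{4d}{\eps}\int v_\xi\,d\mu .
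\]
With $\alpha=\eps/(2d)$, this reads
\begin{equation}\label{eq:cheeger}
\alpha\int\|\xi_x\|_1\,dm(x)\le\int\|\xi_x-\xi_y\|_1\,d\nu(x,y).
\end{equation}

Disintegrate $\nu$ over $m$ as a Borel Markov kernel $p(x,y)$ supported on $K$. Let $\mathcal H$ be the real $L^2$ space of $R$ for the norm $\|\zeta\|^2=\int\|\zeta_x\|_2^2\,dm(x)$. Since $\nu$ is symmetric, $(P\zeta)_x=\sum_yp(x,y)\zeta_y$ defines a self-adjoint contraction of $\mathcal H$. For real $\zeta\in C_c(R)$, apply \eqref{eq:cheeger} to $\xi=\zeta^2$. The Cauchy--Schwarz inequality gives
\[
\frac{\alpha^2}{4}\|\zeta\|^2\le\int\|\zeta_x-\zeta_y\|_2^2\,d\nu=2\bigl(\|\zeta\|^2-\langle P\zeta,\zeta\rangle\bigr).
\]
Hence the operator $P'=(1+P)/2$ has norm at most $1-\alpha^2/16$. Its $r$-th power is given by a Markov kernel $p_r$ supported on $K^r$.

Suppose that $K^r\subset H_1\cup\dots\cup H_n$, where $H_i$ is a compact open subrelation with selector $c_i$. Let $\zeta^i_x$ be the Dirac mass at $c_i(x)$. Then $\|\zeta^i\|^2=m(X)$, and
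\begin{align*}
m(X)&\le\sum_i\int\sum_yp_r(x,y)\mathbf 1_{H_i}(x,y)\,dm(x)\\
&=\sum_i\langle P'^r\zeta^i,\zeta^i\rangle\le n\,(1-\alpha^2/16)^r\,m(X).\qedhere
\end{align*}
\end{proof}

These two propositions lead to the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every $\sigma$-compact \'etale equivalence relation $R$ on a compact totally disconnected space, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is amenable;
\item[(ii)] for every graph $K$ and every $n\ge1$, there are compact open subrelations $H_1,\dots,H_n$ such that
\[
|\{i:\gamma\notin H_i\}|\le2100\sqrt{n\log d(K)}\qquad\text{for all }\gamma\in K;
\]
\item[(iii)] for every graph $K$ and every $0<\eps\le1$, there is a $(K,\eps)$-invariant mean of size at most $C\eps^{-2}\log d(K)$;
\item[(iv)] $\kappa(K)\le C\log d(K)$ for every graph $K$;
\item[(v)] $\liminf_r\kappa(K^r)^{1/r}=1$ for every graph $K$.
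\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Write $d=d(K)$. We may assume that $E=K\setminus\Delta$ is not empty and that $n\ge\log d$, since otherwise any choice of the $H_i$ works. Put
\[
\theta=10^{-3}\sqrt{\log d/n}\le10^{-3}.
\]
We claim that for every weight $A$ there is a compact open subrelation $H$ such that the weight $A'=(1+\theta\mathbf 1_{E\setminus H})A$ satisfies
\begin{equation}\label{eq:step}
\|A'\|\le e^{40000\,\theta^2}\|A\| .
\end{equation}
By homogeneity, we may assume that $\|A\|=e^{-\theta^2}$. Let $L$ be given by Lemma \ref{local} for $\eps=\theta^2$, and let $H$ be given by Proposition \ref{trace} for $\delta=1000\,\theta$. If $f\ge0$ is a unit vector supported on an $L$-cluster, then
\[
\langle A'f,f\rangle\le\langle Af,f\rangle+36000\,\theta^2+0.8\bigl(1-\langle Af,f\rangle\bigr)\le1+36000\,\theta^2 .
\]
Lemma \ref{local} gives $\|A'\|\le(1+36000\,\theta^2)/(1-\theta^2/2)$, which implies \eqref{eq:step}.

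Start from $A_0=\mathbf 1_E$, whose norm is at most $d$, and apply the claim $n$ times. We obtain subrelations $H_1,\dots,H_n$ and a weight $A_n$. If $\gamma\in E$ lies outside exactly $j$ of the $H_i$, then
\[
(1+\theta)^j=A_n(\gamma)\le\|A_n\|\le d\,e^{40000\,n\theta^2}=d^{\,1.04}.
\]
Since $\log(1+\theta)\ge\theta/2$, we find $j\le2080\sqrt{n\log d}$.

(ii) $\Rightarrow$ (iii) and (iv). Take $n=\lceil(4200/\eps)^2\log d(K)\rceil$, so that each $\gamma\in K$ lies outside at most $\eps n/2$ of the $H_i$. Let $c_i$ be a selector of $H_i$, and let $\xi_x$ be the average of the Dirac masses at $c_1(x),\dots,c_n(x)$. This is a $(K,\eps)$-invariant mean of size at most $n$. Taking $\eps=1$ also shows that the $H_i$ cover $K$.

The implication (iii) $\Rightarrow$ (i) is clear. We have (iv) $\Rightarrow$ (v) because $d(K^r)\le d(K)^r$. Finally, (v) $\Rightarrow$ (i) follows from Proposition \ref{exp}.
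\end{proof}

For compactly generated relations, the theorem takes the form of a dichotomy.

\begin{corollary}\label{gap}
Suppose that the graph $K$ generates $R$. If $R$ is amenable, then $\kappa(K^r)\le Cr\log d(K)$ for all $r\ge1$. If it is not, there exists $c>0$ such that $\kappa(K^r)\ge e^{cr}$ for all large $r$.
\end{corollary}

\begin{proof}
The first assertion follows from (iv). Every graph is contained in some $K^j$, so the second follows from Proposition \ref{exp}.
\end{proof}

\begin{remark}
The absence of isotropy is needed. An amenable group is a groupoid with one unit, and there the size of an almost invariant mean is governed by the F\o lner function.
\end{remark}

\section{Examples and applications}

\subsection{Operator algebras}

If $H$ is a compact open subrelation, then $C^*(H)$ is a finite direct sum of matrix algebras over commutative C*-algebras. Restriction of functions defines a conditional expectation $\Phi_H$ of $C^*_r(R)$ onto $C^*(H)$. Let $R$ be amenable, and let $H_1,\dots,H_n$ be as in Theorem \ref{main}(ii). Every $f\in C_c(R)$ supported on $K$ then satisfies
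\[
\Bigl\|f-\frac1n\sum_{i=1}^n\Phi_{H_i}(f)\Bigr\|\le2100\sqrt{\frac{\log d(K)}{n}}\;\|f\|_I ,
\]
where $\|f\|_I$ is the supremum of the $\ell^1$ norms of the rows and columns of $f$. The nuclearity of $C^*_r(R)$ is thus witnessed by averages of such expectations, at a rate which does not depend on $R$.

\subsection{Borel actions}

The next result applies to all Borel actions of amenable groups, free or not.

\begin{corollary}\label{borel}
Let a countable amenable group $\Gamma$ act in a Borel way on a standard Borel space $Z$. Let $F\subset\Gamma$ be a finite symmetric set containing the identity, with $|F|\ge2$. For every $n$, the orbit relation has Borel subrelations $H_1,\dots,H_n$ with classes of bounded size such that, for all $z\in Z$ and $g\in F$, the pair $(z,gz)$ lies outside at most $2100\sqrt{n\log|F|}$ of them.
\end{corollary}

\begin{proof}
Let $X\supset Z$ be the Stone space of the Boolean algebra of Borel subsets of $Z$. The group $\Gamma$ acts on $X$ by homeomorphisms. For $g\in\Gamma$, the set $\{z:gz\ne z\}$ is the union of three Borel sets $B$ such that $gB\cap B=\emptyset$, since Borel graphs of degree at most two are Borel $3$-colourable \cite{kst}. Hence the fixed point set of $g$ in $X$ is clopen. The graphs of the group elements therefore define an \'etale topology on the orbit relation $R$ of $X$. Averaging the Dirac masses at $gx$ over a right F\o lner set shows that $R$ is amenable. Apply Theorem \ref{main}(ii) to $K=\{(x,gx):x\in X,\ g\in F\}$, and restrict the subrelations to $Z$.
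\end{proof}

\begin{remark}
Let $\omega$ be a non-decreasing function tending to infinity, however slowly. Exhaust $\Gamma$ by an increasing sequence of finite symmetric sets $F_j$ such that $\log|F_j|=O(\omega(2^j)^2)$. Apply the corollary to each $F_j$ with $n=2^j$, and list the resulting subrelations in order. We obtain a single sequence $(H_i)$ of finite Borel subrelations such that, for every $g\in\Gamma$,
\[
\sup_{z\in Z}\,|\{i\le N:(z,gz)\notin H_i\}|=O\bigl(\omega(N)\sqrt N\bigr).
\]
Hyperfiniteness is the existence of a sequence for which each set $\{i:(z,gz)\notin H_i\}$ is finite.
\end{remark}

\subsection{Property A and dimension growth}

Let $V$ be a connected graph, in the usual sense, whose degrees are at most $k$. An example is the Cayley graph of a finitely generated group. Let $\kappa_V(r)$ be the least number of partitions of $V$ into uniformly bounded sets such that any two points at distance at most $r$ lie in the same piece of one of the partitions.

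\begin{corollary}\label{propA}
If $V$ has property A, then $\kappa_V(r)\le Cr\log(k+1)$ for all $r\ge1$. Otherwise $\kappa_V(r)$ grows exponentially.

In the first case, for all $r\ge1$ and $0<\eps\le1$, there is an integer $n\le C\eps^{-2}r\log(k+1)$ with the following property. There are sets $A_v\subset V\times\{1,\dots,n\}$ with exactly $n$ elements, whose projections to $V$ are uniformly close to $v$, such that $|A_v\triangle A_w|\le\eps n$ whenever $v$ and $w$ are at distance at most $r$.
\end{corollary}

\begin{proof}
The coarse groupoid of $V$ is a $\sigma$-compact \'etale equivalence relation on $\beta V$, and it is amenable if and only if $V$ has property A \cite{sty}. Its compact open subrelations are the closures of the equivalence relations on $V$ with uniformly bounded classes. It is generated by a graph $K$ with $d(K)\le k+1$. The first two assertions are thus Corollary \ref{gap}. For the last one, apply Theorem \ref{main}(ii) to $K^r$ and put $A_v=\{(c_i(v),i):1\le i\le n\}$.
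\end{proof}

Thus the sets in Yu's definition of property A \cite{yu} can always be taken of size $O(r/\eps^2)$. In particular, for every $\lambda\ge1$, the graph $V$ has a uniformly cobounded $1/\lambda$-Lipschitz map to a simplicial complex of dimension $O(\lambda^2)$, endowed with the $\ell^1$ metric. This applies to every finitely generated exact group.

Suppose that $V$ is covered by $m$ uniformly bounded $3r$-disjoint families. Thickening each set by $r$ shows that $\kappa_V(r)\le m$. Corollary \ref{propA} therefore contains this form of Ozawa's theorem \cite{oza} for graphs of bounded degree, with a weaker hypothesis which is also necessary.

\subsection{Sharpness}

We show that neither factor in Theorem \ref{main}(iii) can be improved. The exponent has the same origin as the square root in the foam problem of \cite{korw}.

\begin{lemma}\label{leb}
Let $(\eta_t)_{t\in\Z^q}$ be finitely supported probability measures on a set $Z$, such that the sets $\{t:\eta_t(z)>0\}$, $z\in Z$, have uniformly bounded diameter. Suppose that for every $t$ there is a set $F$ with at most $n$ points such that $\eta_{t'}(F)\ge1/2$ whenever $\|t-t'\|_\infty\le1$. Then $2n\ge q+1$.
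\end{lemma}

\begin{proof}
Extend $t\mapsto\eta_t$ to $\R^q$ by multilinear interpolation on unit cubes. Every $\eta_t$ has an atom of mass at least $1/(2n)$. The sets $\{t:\eta_t(z)\ge1/(2n)\}$ thus form a locally finite cover of $\R^q$ by uniformly bounded closed sets, of multiplicity at most $2n$. By Lebesgue's covering theorem, this multiplicity is at least $q+1$.
\end{proof}

Let $\Z^q$ act freely on a Cantor set $Y$. Let $K$ be the graph defined by the translations by $\{-1,0,1\}^q$, so that $d(K)=3^q$. By the lemma, every $(K,1)$-invariant mean has size at least $(q+1)/2$. The factor $\log d(K)$ is therefore necessary. The other factor is necessary even in bounded degree.

\begin{proposition}\label{sharp}
There are constants $d_1$ and $c>0$ with the following property. For every small enough $\eps>0$, there are an amenable \'etale equivalence relation on the Cantor set and a graph $K$ with $d(K)\le d_1$ such that every $(K,\eps)$-invariant mean has size at least $c\,\eps^{-2}$.
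\end{proposition}

\begin{proof}
By the existence of expanders \cite{hlw}, there are constants $d_0$ and $C_0\ge1$ such that, for every $q$, the set $\Omega=\{\pm1\}^q$ carries a regular graph of degree at most $d_0$ satisfying
\[
\operatorname{Var}g\le C_0\,\E|g(\omega)-g(\omega')|^2\qquad\text{for all }g:\Omega\to\R,
\]
where $(\omega,\omega')$ is a uniformly random edge. Put $C_1=3C_0$. Let $s$ be the largest even integer such that $62C_1s\eps\le1$, and let $q=\lfloor s^2/4096\rfloor$. For small $\eps$, we have $q\ge1$.

With $Y$ as above, let $R$ be the product of the orbit relation on $Y$ and the full relation on $\Omega$. It is amenable. Let $K$ consist of the diagonal, the expander edges in each fibre $\{y\}\times\Omega$, and the edges from $(y,\omega)$ to $(\omega\cdot y,-\omega)$. Then $d(K)\le d_0+2$. Let $\xi$ be a $(K,\eps)$-invariant mean of size $n$. We restrict it to one class, which we identify with $\Z^q\times\Omega$.

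Let $\bar\xi_x$ be the average of $\xi_{(x,\omega)}$ over $\omega$, and let $D(x,\omega)=\|\xi_{(x,\omega)}-\bar\xi_x\|_1$. Applying the expander inequality to the level sets of each function $\omega\mapsto\xi_{(x,\omega)}(z)$ and summing over $z$, we get $\E_\omega D(x,\omega)\le2C_0\eps$. Applying it to $D(x,\cdot)$, we get $\operatorname{Var}_\omega D(x,\omega)\le C_0\eps^2$. Hence
\begin{equation}\label{eq:dev}
\E_\omega D(x,\omega)^2\le C_1^2\eps^2\qquad\text{for all }x\in\Z^q .
\end{equation}

\emph{A smooth distribution.} Let $U_1,U_2,U_3$ be independent uniform even residues modulo $2s$. Write $|u|\in[0,s]$ for the distance from a residue $u$ to $0$. Put $W=|U_2|+|U_3|$ and $p(x)=\Pr(W=x)$. For half-integers $y$, put
\[
e(y)=\frac1s\Pr(y-s<W<y),
\]
and write $e_\pm(x)=e(x\pm\frac12)$ for $x\in\Z$. We claim that
\begin{equation}\label{eq:fisher}
\sum_{x\in\Z}\frac{(e_+(x)-e_-(x))^2}{e_+(x)+e_-(x)}\le\frac{64}{s^2},
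\end{equation}
with the convention $0/0=0$. The law of $|U_i|$ is bounded by $2/s$, and the absolute values of its increments along $2\Z$ have sum $4/s$. Hence $p\le2/s$ and $|p(x+2)-p(x)|\le8/s^2$. Fix an even integer $x$ and let $\rho=\max(p(x),p(x-s))$. Then $|e_+(x)-e_-(x)|\le\rho/s$. The interval $[x-s,x]$ contains at least $s^2\rho/16$ even points at which $p\ge\rho/2$, so that $e_+(x)+e_-(x)\ge s\rho^2/32$. Each term of \eqref{eq:fisher} is thus at most $32/s^3$. The non-zero terms correspond to even $x\in[0,3s]$, and there are at most $2s$ of them. This proves the claim.

Let $v$ be a random vector whose $q$ coordinates are independent copies of $|U_1|+|U_2|+|U_3|$. Define
\[
\eta_t=\E\,\bar\xi_{2t+v},\qquad t\in\Z^q .
\]
Each coordinate of $v$ has law $\sigma=e_++e_-$ on $2\Z$. By \eqref{eq:fisher}, we have $\sum_y(\sqrt{e(y+1)}-\sqrt{e(y)})^2\le64/s^2$. The triangle inequality in $\ell^2$ then gives $\sum_x(\sqrt{\sigma(x+2)}-\sqrt{\sigma(x)})^2\le256/s^2$. If $\|t-t'\|_\infty\le1$, the laws of $2t+v$ and $2t'+v$ therefore have Hellinger affinity at least $1-128q/s^2$. It follows that
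\begin{equation}\label{eq:tv}
\|\eta_t-\eta_{t'}\|_1\le32\sqrt q/s\le1/2 .
\end{equation}

\emph{A short random path.} We join $x_0=2t+v$ to an independent copy of itself by a path $x_0,x_1,\dots,x_{6s}$ with steps in $\Omega$, treating the coordinates independently. In each coordinate, choose $J$ uniformly in $\{0,\dots,s-1\}$. During the first $2s$ steps, increase $U_1$ by one unit $s+J$ times, then decrease it $s-J$ times. The final value $U_1+2J$ is uniform and independent of $U_1$. Then do the same with $U_2$ and with $U_3$, each time with a new $J$.

Consider one step in one coordinate, and condition on the current $J$. The moving residue crosses a uniformly random edge of a perfect matching of the cycle $\Z/2s\Z$. The map $u\mapsto|u|$ sends this matching bijectively onto the edges of the path $[0,s]$. The other two summands are independent of the moving residue, and their sum has the law of $W$. Up to the translation by $2t$, the probability of being at $x$ and moving by $\pm1$ is thus $e_\pm(x)$, where $x$ runs over one parity class. The same holds for the reversed step.

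Let $\omega_j=x_{j+1}-x_j$. The law of $(x_j,\omega_j)$ has a density with respect to the product of the law of $x_j$ and the uniform measure on $\Omega$. By \eqref{eq:fisher}, the second moment of this density is at most $(1+64/s^2)^q\le2$. The Cauchy--Schwarz inequality and \eqref{eq:dev} give $\E D(x_j,\omega_j)\le2C_1\eps$. In the same way, $\E D(x_{j+1},-\omega_j)\le2C_1\eps$. The points $(x_j,\omega_j)$ and $(x_{j+1},-\omega_j)$ are adjacent, so
\[
\E\|\bar\xi_{x_j}-\bar\xi_{x_{j+1}}\|_1\le5C_1\eps .
\]
Since $x_{6s}$ is an independent copy of $x_0$, summing over $j$ yields $\E\|\bar\xi_{x_0}-\eta_t\|_1\le30C_1s\eps$. Using \eqref{eq:dev} once more, we find a point $a$ of the class such that
\[
\|\xi_a-\eta_t\|_1\le31C_1s\eps\le1/2 .
\]

By \eqref{eq:tv}, we then have $\eta_{t'}(\supp\xi_a)\ge1/2$ whenever $\|t-t'\|_\infty\le1$. Since $\xi$ has compact support and $v$ is bounded, Lemma \ref{leb} applies. It gives $n\ge(q+1)/2\ge s^2/8192$, which is at least $c\,\eps^{-2}$ for an absolute constant $c>0$.
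\end{proof}

In view of the proof of (ii) $\Rightarrow$ (iii), the factor $\sqrt n$ in Theorem \ref{main}(ii) is also optimal among bounds which depend only on $n$ and $d(K)$.

\end{document}
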